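\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3.1cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\nn}{\mathfrak{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Rees}{\mathcal{R}}
\newcommand{\oM}{\overline{M}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
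\DeclareMathOperator{\MultiProj}{MultiProj}
\DeclareMathOperator{\BiProj}{BiProj}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\HT}{ht}
\DeclareMathOperator{\length}{length}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headthmdef}[headthm]{Definition-Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Mixed multiplicities and projective degrees]{An elementary approach to mixed multiplicities and projective degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main theorems of Cid-Ruiz on mixed multiplicities and projective degrees of rational maps.
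A multigraded Hilbert series is written, without subtraction, as a sum of simple fractions, and both notions of mixed multiplicity then count the same summands.
The projective degrees attached to perfect ideals of height two and to Gorenstein ideals of height three are read off from the Euler characteristic of a Koszul complex.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an Artinian local ring, $\BB$ a standard $\NN^r$-graded $A$-algebra, and $M\neq0$ a finitely generated $\ZZ^r$-graded $\BB$-module.
Write $\nn=\bigoplus_{\nu_1,\ldots,\nu_r>0}[\BB]_\nu$ for the irrelevant ideal.
The graded primes in $\Supp(M)$ that do not contain $\nn$ form the \emph{relevant support} $\Supp_{++}(M)$, whose dimension we denote by $d_{++}$.
When all entries of $\nu$ are large, $\length_A([M]_\nu)$ is the value at $\nu$ of the \emph{Hilbert polynomial}
$$
P_M(\XX)=\sum_{\bn\in\NN^r,\ |\bn|=d_{++}}\frac{e(\bn;M)}{\bn!}\,\XX^\bn+(\text{terms of lower degree}),
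$$
and the numbers $e(\bn;M)$ are the \emph{mixed multiplicities} of $M$.
They originate with van der Waerden \cite{vdW}; for the present generality, see Herrmann, Hyry, Ribbe and Tang \cite{HHRT}.

Building on the multidegrees of Miller and Sturmfels \cite[\S 8.5]{MS}, Cid-Ruiz \cite{CR} extracted a second family of mixed multiplicities from the \emph{Hilbert series}
$$
\Hilb_M(\ttt)=\sum_{\nu\in\ZZ^r}\length_A([M]_\nu)\,\ttt^\nu,
$$
and went on to compute the projective degrees of two classes of rational maps.
The aim of this note is to simplify the proofs of the three main results of \cite{CR}.
The first one is the following.

\begin{headthmdef}[Theorem \ref{thm_series}, Definition \ref{def_mult}, Theorem \ref{thm_compare}]
\label{thmA}
Let $\BB$ and $M$ be as above, and put $d=\dim(M)$.
\begin{enumerate}[\rm (I)]
\item There are Laurent polynomials $Q_\bn\in\ZZ[\ttt,\ttt^{-\one}]$ with $Q_\bn(\one)\ge0$ such that
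$$
\Hilb_M(\ttt)=\sum_{\bn\in\NN^r,\ |\bn|=d}\frac{Q_\bn(\ttt)}{(1-t_1)^{n_1}\cdots(1-t_r)^{n_r}}.
$$
The integers $Q_\bn(\one)$ are not all zero, and they depend only on $M$.
\item For $\bn\in\ZZ^r$ with $\bn\ge-\one$ and $|\bn|=d-r$, set $e_\bn(M)=Q_{\bn+\one}(\one)$.
\item For every $\bn\in\NN^r$ with $|\bn|=d_{++}$,
$$
e(\bn;M)=e_\bn\big(M/\HH^0_\nn(M)\big).
$$
\end{enumerate}
\end{headthmdef}

The proof in \cite{CR} goes through prime filtrations, an associativity formula, and a criterion for the vanishing of the multiplicities of negative type.
We replace these steps by one application of the ascending chain condition, which shows that $\Hilb_M$ is a finite sum of fractions $\ttt^\ba/(\one-\ttt)^\bb$.
If this is done for $M/\HH_\nn^0(M)$, then each side of (III) is the number of summands with $\bb=\bn+\one$.

Over a field such sums are known as \emph{Hilbert decompositions}.
Katth\"an, Moyano-Fern\'andez and Uliczka \cite[\S 3]{KMU} expand them to prove positivity of the extremal coefficients of $P_M$, and Maclagan and Smith \cite{MaS} use the finer Stanley decompositions to study multigraded Hilbert polynomials.
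Our construction is a module version of Janet's classical slicing of a monomial ideal by the powers of one variable.
It works directly over $A$ and needs no Gr\"obner degeneration.

\medskip

We turn to rational maps.
Let $R=\kk[x_0,\ldots,x_d]$ be a polynomial ring over a field, let $n\ge d$, and let $\FF:\PP_\kk^d\dashrightarrow\PP_\kk^n$ be given by forms $f_0,\ldots,f_n$ of degree $\delta>0$.
Put $I=(f_0,\ldots,f_n)$.
The Rees algebra $\Rees$ of $I$ is the bihomogeneous coordinate ring of the closure of the graph of $\FF$, and the \emph{projective degrees} of $\FF$ are the numbers $d_i(\FF)=e(i,d-i;\Rees)$ for $0\le i\le d$.
The ideal $I$ satisfies $G_{d+1}$ if its local number of generators obeys $\mu(I_\pp)\le\HT(\pp)$ for every prime $\pp\supseteq I$ of height at most $d$.
We write $\sigma_k$ for the $k$-th elementary symmetric polynomial.

\begin{headthm}[Theorem \ref{thm_two}]
\label{thmB}
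Suppose that $I$ satisfies $G_{d+1}$ and is perfect of height two, with Hilbert--Burch resolution
\begin{equation}
\label{eq_HB}
0\to\bigoplus_{j=1}^nR(-\delta-\mu_j)\xrightarrow{\ \varphi\ }R(-\delta)^{n+1}\to I\to0.
\end{equation}
Then $d_i(\FF)=\sigma_{d-i}(\mu_1,\ldots,\mu_n)$ for $0\le i\le d$.
\end{headthm}

\begin{headthm}[Theorem \ref{thm_three}]
\label{thmC}
Suppose that $I$ satisfies $G_{d+1}$ and is Gorenstein of height three, with an alternating minimal presentation matrix of size $n+1$ whose non-zero entries have degree $D\ge1$.
Then
\begin{equation}
\label{eq_Gor}
d_i(\FF)=\begin{cases}
\displaystyle D^{d-i}\sum_{k=0}^{\lfloor (n-d+i)/2\rfloor}\binom{n-1-2k}{d-i-1}&\text{if }0\le i\le d-3,\\[2mm]
\delta^{d-i}&\text{if }d-2\le i\le d.
\end{cases}
\end{equation}
\end{headthm}

That the matrix has size $n+1$, i.e., that the $f_j$ generate $I$ minimally, is tacit in \cite{CR}.
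It cannot be omitted: the map $(x_0:x_1:x_2:0)$ of $\PP_\kk^3$ has $d_0=0$, whereas \eqref{eq_Gor} would give $1$.

In \cite{CR}, Theorems \ref{thmB} and \ref{thmC} are reduced, by hyperplane sections and local cohomology, to the multiplicities of saturated special fiber rings found in \cite{CR2} and \cite{CRM}.
The latter paper relies in turn on the complexes of Kustin and Ulrich \cite{KU} and on the linearly presented case, due to Kustin, Polini and Ulrich \cite{KPU}.
None of this is used here.
We take the Koszul complex on the equations of the symmetric algebra of $I$.
Away from the irrelevant ideal, it is acyclic in the situation of Theorem \ref{thmB}.
This amounts to the classical B\'ezout computation for determinantal maps (compare Bignalet-Cazalet \cite[\S 2]{BC} for $n=d$), and we claim no novelty for that idea.
Our point is that the same complex settles Theorem \ref{thmC}: its only higher homology is then a shifted copy of the symmetric algebra, and this gives the recursion
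$$
2\,d_i(\FF)+D\,d_{i+1}(\FF)=\binom{n+1}{d-i}D^{d-i}.
$$

Besides the basic dimension theory of affine algebras, we quote two textbook facts.
\begin{enumerate}[(F1)]
\item For a non-zero finitely generated graded module over a standard $\NN$-graded algebra over an Artinian local ring, the Krull dimension is the order of the pole of the Hilbert series at $1$ \cite[Corollary 4.1.8]{BH}.
\item If $n$ elements of a Cohen--Macaulay local ring generate a proper ideal of height at least $n$, then they form a regular sequence, so their Koszul complex has no homology in positive degrees \cite[Theorem 2.1.2, Corollary 1.6.14]{BH}.
\end{enumerate}

The note is organized as follows.
Section \ref{sect2} proves the first part of Definition-Theorem \ref{thmA}, and Section \ref{sect3} proves the last.
Section \ref{sect4} contains the proofs of Theorems \ref{thmB} and \ref{thmC}.

\section{Mixed multiplicities via Hilbert decompositions}
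\label{sect2}

In this section we decompose the Hilbert series and describe the numbers $e_\bn(M)$ by counting summands.
Vectors in $\ZZ^r$ are compared entrywise, $\ee_1,\ldots,\ee_r$ are the unit vectors, and $\one=(1,\ldots,1)$.
We write $|\bn|=\sum n_i$, $\bn!=\prod n_i!$, $\ttt^\bn=\prod t_i^{n_i}$ and $(\one-\ttt)^\bn=\prod(1-t_i)^{n_i}$.

\begin{setup}
\label{setup_module}
Let $\BB$ be an $\NN^r$-graded ring such that $A=[\BB]_\zero$ is Artinian local and $\BB$ is generated over $A$ by finitely many elements with degrees among $\ee_1,\ldots,\ee_r$.
Let $M$ be a finitely generated $\ZZ^r$-graded $\BB$-module.
\end{setup}

\begin{lemma}
\label{lem_decomp}
Assume Setup \ref{setup_module}.
There is a finite list of pairs $(\ba_j,\bb_j)\in\ZZ^r\times\NN^r$, with repetitions allowed, such that
\begin{equation}
\label{eq_decomp}
\Hilb_M(\ttt)=\sum_j\frac{\ttt^{\ba_j}}{(\one-\ttt)^{\bb_j}}.
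\end{equation}
If $M\ne0$, then $\max_j|\bb_j|=\dim(M)$.
\end{lemma}

\begin{proof}
We use induction on the number of algebra generators of $\BB$.
If there are none, then $M$ has finite length and $\Hilb_M$ is a sum of monomials.
Otherwise let $x$ be one of the generators, say of degree $\ee_i$.
The modules $M_k=x^kM/x^{k+1}M$ are finitely generated over $\BB/x\BB$, and multiplication by $x$ gives surjections
$$
M_0\twoheadrightarrow M_1\twoheadrightarrow M_2\twoheadrightarrow\cdots
$$
of degree $\ee_i$.
The kernels of the maps $M_0\to M_k$ form an ascending chain, so $M_k\to M_{k+1}$ is bijective for all $k$ from some $c$ on.
In any fixed degree, $x^kM$ vanishes for large $k$.
Hence
$$
\Hilb_M=\sum_{k\ge0}\Hilb_{M_k}=\Hilb_{M_0}+\cdots+\Hilb_{M_{c-1}}+\frac{\Hilb_{M_c}}{1-t_i},
$$
and the induction hypothesis gives \eqref{eq_decomp}.

Now set every $t_i$ equal to $t$.
All summands of \eqref{eq_decomp} are positive for $0<t<1$, so the pole at $t=1$ has order $\max_j|\bb_j|$.
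By (F1), this order is $\dim(M)$.
\end{proof}

The structure theorem follows by collecting terms.
We include the divisibility property recorded in \cite[Theorem 2.2(ii)]{CR}.

\begin{theorem}
\label{thm_series}
Assume Setup \ref{setup_module}, with $M\neq0$ of dimension $d$.
There are $Q_\bn\in\ZZ[\ttt,\ttt^{-\one}]$ such that
\begin{equation}
\label{eq_series}
\Hilb_M(\ttt)=\sum_{\bn\in\NN^r,\ |\bn|=d}\frac{Q_\bn(\ttt)}{(\one-\ttt)^\bn},
\end{equation}
with the following properties:
\begin{enumerate}[\rm (i)]
\item The integers $Q_\bn(\one)$ are non-negative and not all zero.
\item If $Q_\bn\ne0$ and $Q_\bn(\one)=0$, then $n_1>0$ and $1-t_1$ divides $Q_\bn$.
\end{enumerate}
Moreover, all expressions of the form \eqref{eq_series} have the same values $Q_\bn(\one)$.
\end{theorem}

\begin{proof}
Multiply the numerator and denominator of the $j$-th summand of \eqref{eq_decomp} by $(1-t_1)^{d-|\bb_j|}$, and collect the fractions with equal denominators.
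This gives \eqref{eq_series}, with
\begin{equation}
\label{eq_count}
Q_\bn(\one)=\#\{j\mid\bb_j=\bn\}.
\end{equation}
Since $\max_j|\bb_j|=d$, we get (i).
If $Q_\bn(\one)=0$, then every $j$ contributing to $Q_\bn$ has $|\bb_j|<d$, which gives (ii).
Finally, for any expression \eqref{eq_series} and any positive real numbers $X_1,\ldots,X_r$,
$$
\sum_{|\bn|=d}Q_\bn(\one)\,\XX^\bn=\lim_{\varepsilon\to0^+}\varepsilon^d\,\Hilb_M\Big(1-\frac{\varepsilon}{X_1},\ldots,1-\frac{\varepsilon}{X_r}\Big).
$$
Thus $M$ determines the polynomial on the left.
\end{proof}

\begin{definition}[\cite{CR}]
\label{def_mult}
For $\bn\ge-\one$ with $|\bn|=\dim(M)-r$, put $e_\bn(M)=Q_{\bn+\one}(\one)$.
\end{definition}

\section{Comparison with the Hilbert polynomial}
\label{sect3}

In this section we show that the leading coefficients of the Hilbert polynomial are given by the same count \eqref{eq_count}.
We keep Setup \ref{setup_module} and put $\oM=M/\HH_\nn^0(M)$.
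The module $\HH^0_\nn(M)$ is finitely generated and is killed by some power $\nn^k=\bigoplus_{\nu\ge k\one}[\BB]_\nu$.
Consequently $M$ and $\oM$ have the same relevant support, and they agree in all degrees $\nu\gg\zero$.

The next formula is standard (compare \cite[Lemma 1.1]{HHRT}); we include its proof.

\begin{lemma}
\label{lem_dim}
If $\oM\neq0$, then $\Supp_{++}(M)\neq\emptyset$ and $\dim(\oM)=d_{++}+r$.
\end{lemma}

\begin{proof}
Let $C=\BB/\Ann(\oM)$.
The ideal $\nn$ is generated by finitely many products $w=z_1\cdots z_r$ with $\deg(z_i)=\ee_i$.
Each minimal prime of $C$ is associated to $\oM$, so it misses some $w$, because $\HH^0_\nn(\oM)=0$.
Inverting a non-zero element of an affine domain preserves its dimension, and therefore $\dim(C)=\max_w\dim(C_w)$.

On the other hand, the open sets $\Spec([C_w]_\zero)$ cover $\MultiProj(C)=\Supp_{++}(M)$.
Since $z_i$ is a unit of degree $\ee_i$ in $C_w$, the ring $C_w=[C_w]_\zero[z_1^{\pm1},\ldots,z_r^{\pm1}]$ is a Laurent polynomial ring.
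So $\dim(C_w)=\dim([C_w]_\zero)+r$ whenever $C_w\ne0$.
\end{proof}

\begin{theorem}
\label{thm_compare}
Assume Setup \ref{setup_module}.
For $\nu\gg\zero$, the function $\length_A([M]_\nu)$ agrees with a polynomial $P_M$.
If $\Supp_{++}(M)=\emptyset$, then $P_M=0$.
Otherwise
$$
P_M(\XX)=\sum_{\bn\in\NN^r,\ |\bn|=d_{++}}\frac{e_\bn(\oM)}{\bn!}\,\XX^\bn+(\text{terms of degree less than }d_{++}).
$$
In particular, $e(\bn;M)=e_\bn(\oM)$ for all $\bn\in\NN^r$ with $|\bn|=d_{++}$.
\end{theorem}

\begin{proof}
The case $\oM=0$ is clear.
Otherwise take a decomposition \eqref{eq_decomp} of $\Hilb_{\oM}$.
For $\nu\gg\zero$, the coefficient of $\ttt^\nu$ in a summand $\ttt^\ba/(\one-\ttt)^\bb$ is zero if some entry of $\bb$ is zero.
If $\bb\ge\one$, it is
$$
\prod_{i=1}^r\binom{\nu_i-a_i+b_i-1}{b_i-1}=\frac{\nu^{\bb-\one}}{(\bb-\one)!}+(\text{terms of lower degree in }\nu).
$$
By Lemmas \ref{lem_decomp} and \ref{lem_dim}, we have $|\bb-\one|\le d_{++}$.
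So $P_M$ exists and has degree at most $d_{++}$, and for $|\bn|=d_{++}$ the coefficient of $\XX^\bn/\bn!$ is $\#\{j\mid\bb_j=\bn+\one\}$.
By \eqref{eq_count}, this number is $e_\bn(\oM)$.
\end{proof}

This completes the proof of Definition-Theorem \ref{thmA}.

\begin{remark}
We shall not need the known fact that $P_M$ has degree exactly $d_{++}$ when $\oM\neq0$ \cite[Theorem 4.1]{HHRT}, but it also follows quickly.
Let $G$ be the sum of those summands of $\Hilb_{\oM}$ that have $\bb_j\ge\one$.
If $w_1,\ldots,w_s$ are generators of $\nn$ of degree $\one$, then $(w_1^k,\ldots,w_s^k):\oM(-k\one)\to\oM^{\,s}$ is injective for every $k$.
Since $G$ and $\Hilb_{\oM}$ agree in degrees $\nu\gg\zero$, for large $k$ we get $\ttt^{k\one}\Hilb_{\oM}\le sG$ coefficientwise.
Thus $G(t,\ldots,t)$ has a pole of order at least $d_{++}+r$ at $t=1$, and some $\bb_j\ge\one$ has $|\bb_j|=d_{++}+r$.
\end{remark}

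\section{Projective degrees via Koszul complexes}
\label{sect4}

In this section we pass from the Rees algebra to the symmetric algebra and compute with the Koszul complex on the equations of the latter.

\begin{setup}
\label{setup_map}
Let $\kk$ be any field, $R=\kk[x_0,\ldots,x_d]$ and $n\ge d$.
Let $\FF:\PP_\kk^d\dashrightarrow\PP_\kk^n$ be given by forms $f_0,\ldots,f_n$ of degree $\delta>0$ generating an ideal $I\ne0$.
Let $\AAA=R[y_0,\ldots,y_n]$, with $\deg(x_i)=(1,0)$ and $\deg(y_j)=(0,1)$.
Let $\varphi$ be a homogeneous matrix whose columns generate the syzygies of $f_0,\ldots,f_n$, and put $\mathbf g=(y_0,\ldots,y_n)\,\varphi$.
There are bigraded surjections
$$
\AAA\twoheadrightarrow S=\AAA/(\mathbf g)=\Sym(I)\twoheadrightarrow\Rees=\bigoplus_{v\ge0}I^v,
\qquad\text{where }[\Rees]_{(u,v)}=[I^v]_{u+\delta v}.
$$
Let $Z=\BiProj(S)$.
It contains $\Gamma=\BiProj(\Rees)$, the closure of the graph of $\FF$, which has dimension $d$.
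Let $K$ be the Koszul complex of $\mathbf g$ over $\AAA$.
Its homology modules $H_q$ are $S$-modules, and $H_0=S$.
\end{setup}

We write bigraded Hilbert polynomials in the variables $u,v$, so that
$$
d_i(\FF)=\partial_u^i\partial_v^{d-i}P_\Rees.
$$
These numbers depend only on $I$.
Hence, when a graded presentation $\varphi$ of $I$ with $n+1$ generators of degree $\delta$ is given, we may take $f_0,\ldots,f_n$ to be those generators.

We need three short lemmas.
The first records the well-known values of the last projective degrees.

\begin{lemma}
\label{lem_last}
If $d-\HT(I)<i\le d$, then $d_i(\FF)=\delta^{d-i}$.
\end{lemma}

\begin{proof}
For $u,v\gg0$ we have
$$
\binom{u+\delta v+d}{d}-P_\Rees(u,v)=\dim_\kk\,[R/I^v]_{u+\delta v}.
$$
For each fixed large $v$, the right side is eventually a polynomial in $u$ of degree less than $\dim(R/I^v)=d+1-\HT(I)$.
So the polynomial on the left involves no monomial $u^iv^j$ with $i>d-\HT(I)$.
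Now apply $\partial_u^i\partial_v^{d-i}$.
\end{proof}

The condition $G_{d+1}$ enters only through the second lemma.
Its proof is the usual count of fiber dimensions for a symmetric algebra, as in Huneke and Rossi \cite{HR}.

\begin{lemma}
\label{lem_sym}
If $I$ satisfies $G_{d+1}$, then:
\begin{enumerate}[\rm (i)]
\item $P_S$ has degree at most $d$, and $d_i(\FF)=\partial_u^i\partial_v^{d-i}P_S$ for $0\le i\le d$.
\item For every $\qq\in Z$, the ideal $(\mathbf g)\AAA_\qq$ has height at least $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\subseteq Z$ be the preimage of the base locus $V(I)\subset\PP_\kk^d$.
A point $\pp$ of the base locus has height at most $d$ and closure of dimension $d-\HT(\pp)$.
The fiber of $Z$ over $\pp$ is a projective space of dimension $\mu(I_\pp)-1\le\HT(\pp)-1$.
Adding these dimensions gives $\dim(E)\le d-1$.

The map $S\to\Rees$ becomes an isomorphism once any $f_j$ is inverted, as $I$ then becomes the unit ideal.
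So the relevant support of its kernel lies in $E$.
By Theorem \ref{thm_compare}, $P_S-P_\Rees$ has degree less than $d$, which proves (i).
Also, $Z=\Gamma\cup E$ has dimension $d$.
By Lemma \ref{lem_dim}, every minimal prime of $(\mathbf g)$ contained in $\qq$ has dimension at most $d+2$.
Since $\dim(\AAA)=d+n+2$, this proves (ii).
\end{proof}

For a polynomial $P$, put $\Delta_{a,b}P=P(u,v)-P(u-a,v-b)$.
Taylor's formula says that
\begin{equation}
\label{eq_taylor}
\Delta_{a,b}=a\,\partial_u+b\,\partial_v+(\text{derivatives of higher order}).
\end{equation}
The third lemma is a form of B\'ezout's theorem.

\begin{lemma}
\label{lem_euler}
Suppose that $\varphi$ has $m\ge n$ columns, of degrees $\mu_1,\ldots,\mu_m$, and let $\chi=\sum_q(-1)^qP_{H_q}$.
Then
$$
\partial_u^i\partial_v^{d+n-m-i}\chi=\sigma_{d-i}(\mu_1,\ldots,\mu_m)\qquad\text{for }0\le i\le d+n-m.
$$
\end{lemma}

\begin{proof}
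The entries of $\mathbf g$ have bidegrees $(\mu_j,1)$.
Computing the Euler characteristic from the terms of $K$ gives
$$
\chi=\Delta_{\mu_1,1}\cdots\Delta_{\mu_m,1}P_\AAA,\qquad\text{where }P_\AAA=\binom{u+d}{d}\binom{v+n}{n}.
$$
Among the partial derivatives of $P_\AAA$ of order at least $d+n$, the only non-zero one is $\partial_u^d\partial_v^nP_\AAA=1$.
By \eqref{eq_taylor}, the number we seek is thus the coefficient of $\partial_u^d\partial_v^n$ in $\partial_u^i\partial_v^{d+n-m-i}\prod_j(\mu_j\partial_u+\partial_v)$, which is $\sigma_{d-i}(\mu_1,\ldots,\mu_m)$.
\end{proof}

\subsection{The two families of rational maps}

It remains to express $\chi$ in terms of $P_S$.
By Theorem \ref{thm_compare}, a finitely generated bigraded $S$-module that vanishes at every $\qq\in Z$ has Hilbert polynomial zero.
So it suffices to examine $K$ at these primes.

\begin{theorem}
\label{thm_two}
Assume Setup \ref{setup_map}.
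If $I$ satisfies $G_{d+1}$ and has the resolution \eqref{eq_HB}, then $d_i(\FF)=\sigma_{d-i}(\mu_1,\ldots,\mu_n)$ for $0\le i\le d$.
\end{theorem}

\begin{proof}
Here $\mathbf g$ has $n$ entries.
By Lemma \ref{lem_sym}(ii) and (F2), $(H_q)_\qq=0$ for all $q>0$ and $\qq\in Z$.
Hence $\chi=P_S$, and Lemmas \ref{lem_sym}(i) and \ref{lem_euler} give the formula.
\end{proof}

When $\varphi$ is alternating there is one more equation, but there is also the relation $\sum_jy_jg_j=0$.
This relation is familiar from the Huneke--Ulrich almost complete intersections (see \cite{Kus}).

\begin{theorem}
\label{thm_three}
Assume Setup \ref{setup_map}.
Suppose that $I$ has height three and satisfies $G_{d+1}$, and that $\varphi$ is an alternating matrix of size $n+1$ whose non-zero entries have degree $D\ge1$.
Then the projective degrees of $\FF$ are given by \eqref{eq_Gor}.
\end{theorem}

\begin{proof}
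The second case of \eqref{eq_Gor} is Lemma \ref{lem_last}.
For the first, write $\mathbf g=(g_0,\ldots,g_n)$ and let $\epsilon_0,\ldots,\epsilon_n$ be the corresponding basis of $K_1$.
Since $\varphi$ is alternating, $\sum_jy_jg_j=0$.
Thus $\zeta=\sum_jy_j\epsilon_j$ is a cycle of bidegree $(D,2)$, and it defines a map
$$
\theta:S(-D,-2)\to H_1,\qquad1\mapsto[\zeta].
$$
Let $\qq\in Z$ and choose $j$ with $y_j\notin\qq$.
The $n$ elements $g_l$ with $l\ne j$ generate $(\mathbf g)\AAA_\qq$.
By Lemma \ref{lem_sym}(ii) and (F2), their Koszul complex $K'$ over $\AAA_\qq$ is a resolution of $S_\qq$.
As $y_j$ is a unit, we may replace the basis element $\epsilon_j$ by the cycle $\zeta$, and this splits $K_\qq$ as a direct sum of complexes
$$
K_\qq=K'\oplus(\zeta\wedge K').
$$
Hence $\theta_\qq$ is an isomorphism and $(H_q)_\qq=0$ for $q\ge2$.
It follows that
$$
\chi=P_S(u,v)-P_S(u-D,v-2)=\Delta_{D,2}P_S.
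$$
Apply $\partial_u^i\partial_v^{d-1-i}$ to this identity.
By \eqref{eq_taylor} and Lemmas \ref{lem_sym}(i) and \ref{lem_euler}, we obtain
\begin{equation}
\label{eq_rec}
D\,d_{i+1}(\FF)+2\,d_i(\FF)=\binom{n+1}{d-i}D^{d-i}\qquad\text{for }0\le i\le d-1.
\end{equation}

To solve the recursion, put $c(z)=\sum_{i=0}^dd_i(\FF)\,(z/D)^{d-i}$.
Together with $d_d(\FF)=1$, equation \eqref{eq_rec} says that
$$
(2+z)\,c(z)\equiv1+(1+z)^{n+1}\pmod{z^{d+1}}.
$$
The ideal $I$ has rank one, so $n$ is the rank of the alternating matrix $\varphi$ and is therefore even.
Dividing by $2+z=1+(1+z)$ in $\mathbb{Q}[[z]]$ and pairing consecutive terms, we get
$$
c(z)\equiv\sum_{l=0}^n(-1)^l(1+z)^l=1+z\sum_{k=0}^{n/2-1}(1+z)^{n-1-2k}\pmod{z^{d+1}}.
$$
For $i<d$, the coefficient of $z^{d-i}$ yields
$$
d_i(\FF)=D^{d-i}\sum_{k=0}^{n/2-1}\binom{n-1-2k}{d-i-1}.
$$
The non-zero terms of this sum are those with $2k\le n-d+i$, which gives \eqref{eq_Gor}.
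\end{proof}

\end{document}
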